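\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\lam}{\lambda}

\title[The ratio criterion for universal covers]
      {A short proof of the ratio criterion for the spectrum of a universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Angel, Friedman and Hoory proved that a periodic, complex symmetric, local
  operator $M$ on the universal cover of a finite graph is invertible exactly
  when it has a ``ratio system'' of decay rate less than one. We give a short
  proof, which treats finite, zero and infinite ratios together.

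  We root the tree at an end and complete the square. This writes $M$ as
  $(I-S)^\tp D(I-S)$, where $D$ is a sum of invertible blocks of size one or
  two and $S$ is a weighted shift, so that $M$ is inverted by a geometric
  series. For the converse, a Wronskian identity shows that the square
  summable solutions on each half-tree form a line. The slopes of these lines
  are the ratios.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $T$ be the universal cover of a finite, connected, simple graph $H$.
Complex weights on the vertices and edges of $H$ lift to a bounded symmetric
operator $M$ on $\ell^2(V(T))$. The main theorem of Angel, Friedman and
Hoory~\cite{AFH} reduces the invertibility of $M$ to a finite problem: one
looks for a \emph{ratio system} $r$, which solves certain equations indexed by
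the directed edges of $H$, and whose \emph{decay rate} $\alpha(r)$ is less
than one. This criterion determines the adjacency, Laplacian and
non-backtracking spectra of $T$.

Our aim is a short proof of the criterion. Its harder half is that such an $r$
makes $M$ invertible, and we obtain this from an identity.

\begin{thm}\label{T:rough}
  Root $T$ at an end. Every ratio system $r$ for $M$ gives a factorization
  \[
  M=(I-S)^\tp D\,(I-S),
  \]
  in which $D$ has a bounded inverse and $S$ has spectral radius at most
  $\sqrt{\alpha(r)}$.
\end{thm}

The precise statements are Lemma~\ref{L:shift} and Theorem~\ref{T:factor}.

\subsection{Motivation and earlier work}

\subsubsection*{The original proof.}

The argument of \cite[\S\S5--7]{AFH} extracts ratios from the Green function
by a grafting lemma with three cases. In the other direction it builds a
candidate Green function from products of ratios, shows that the normalizing
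constants do not vanish, and proves that this kernel is bounded by a weighted
Cauchy--Schwarz estimate over configurations of vertices in the tree. Both
directions are done first for finite nonzero ratios, and then again, with
further case analysis, for general ones. We know of no other proof of the full
theorem.

In the proof below there is no normalizing constant to control, because a tree
rooted at an end has no root vertex. There is no kernel estimate, because the
norms of the powers of a shift can be computed directly. Zero and infinite
ratios come in pairs, and each pair is one $2\times2$ block of $D$. From
\cite{AFH} we keep the relative kernels, the idea of gluing their elements,
and the rule that gives a value to a zero ratio times an infinite one. We use
none of that paper's results.

\subsubsection*{Green functions on trees.}

The equations for the ratios are a form of the standard recursion for
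half-tree Green functions; see Aomoto~\cite{Ao}, Fig\`a-Talamanca and
Steger~\cite{FS}, and Avni, Breuer and Simon~\cite{ABS}, and \cite{HSX,Wa} for
recent work with real coefficients. For self-adjoint operators,
Anantharaman~\cite{An} and Bordenave and Collins~\cite{BC} use formulas of
Ihara--Bass type to relate spectra to non-backtracking operators weighted by
Green functions. Our Wronskian argument is the one familiar from Weyl's theory
on the half-line \cite[Chapter~2]{Te}.

\subsubsection*{Elimination and shifts.}

For a finite tree, the factorization is Gaussian elimination from the leaves,
which goes back to Parter~\cite{Pa}. Pivots of size two are a standard remedy
for a vanishing diagonal entry \cite{BP}, and Jacobs and Trevisan~\cite{JT}
pair a vertex with its parent for this purpose. Pytlik and Szwarc~\cite{PS}
used geometric series in the shift of a rooted tree, and the norm computation
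in Lemma~\ref{L:shift} is standard for weighted shifts on directed trees
\cite{JJS}. Our contribution is to observe that a ratio system is exactly the
data needed to carry out the elimination on an infinite tree, and that this
proves the criterion.

\subsection{Main results}

We write $E(\cdot)$ for the set of directed edges of a graph, and $e^{-1}$ for
the reverse of $e$. The notation $e\to f$ means that $f$ starts where $e$ ends
and $f\ne e^{-1}$. The \emph{type} of a vertex or edge of $T$ is its image in
$H$, and functions on $E(H)$ are evaluated on $E(T)$ through types.

Throughout, $M=(m_{uv})$ is a complex matrix indexed by $V(T)$, with
$m_{uv}=m_{vu}$. Off the diagonal, $m_{uv}\ne0$ exactly when $u\sim v$, and we
write $m_e=m_{uv}$ for $e=(u,v)$. The entries $m_{vv}$ and $m_e$ depend only
on the types of $v$ and $e$. \emph{Invertible} means having a bounded inverse
on $\ell^2(V(T))$. In that case the \emph{Green function} is given by
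$G(w,\cdot)=M^{-1}\delta_w$. We set $c/\infty=0$, and $c/0=\infty$ for
$c\ne0$.

\begin{defn}[\cite{AFH}]\label{D:ratio}
  A function $r\colon E(H)\to\C\cup\{\infty\}$ is a \emph{ratio system} for
  $M$ if three conditions hold.
  \begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
  \item Each edge $e=(u,v)$ with $r_e\neq0$ satisfies
    \[
    m_{vv}+\frac{m_e}{r_e}+\sum_{f:\,e\to f}m_fr_f=0 .
    \]
  \item Each edge $e$ with $r_e=0$ has a successor $f$, $e\to f$, with
    $r_f=\infty$.
  \item Whenever $e\to f$ and $r_f=\infty$, we have $r_e=0$ and
    $r_{f^{-1}}\ne0$.
  \end{enumerate}
  The \emph{decay rate} $\alpha(r)$ is the spectral radius of the matrix $R$
  on $E(H)$ with entries
  \begin{equation}\label{eq:R}
    R_{e,f}=\begin{cases}
      |r_f|^2 & \text{if $r_f\ne\infty$ and $e\to f$,}\\[2pt]
      \displaystyle\sum_{g:\,e\to g\to f}|m_g/m_f|^2
              & \text{if $r_f=\infty$,}\\
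      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
\end{defn}

By (c), all terms in (a) are finite. The columns of $R$ with $r_f=0$ vanish,
so dropping these indices, as is done in \cite{AFH}, does not change
$\alpha(r)$.

\begin{thm}[{\cite[Theorem 1.4]{AFH}}]\label{T:main}
  Suppose that $H$ contains a cycle. Then $M$ is invertible if and only if it
  has a ratio system $r$ with $\alpha(r)<1$. Such an $r$ is unique. If
  $e=(u,v)\in E(T)$ and $u$ lies on the path from $w$ to $v$, then
  \begin{equation}\label{eq:green}
    G(w,v)/G(w,u)=r_e,
  \end{equation}
  unless the left side is $0/0$.

  If $H$ is a tree, fix any vertex $o$. The same statements hold once $r$ is
  also required to satisfy
  \begin{equation}\label{eq:root}
    m_{oo}+\sum_{v\sim o}m_{ov}r_{ov}\ne0,
  \end{equation}
  where a sum with an infinite term counts as nonzero.
\end{thm}

The factorization also gives the companion result in a few lines.

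\begin{thm}[{\cite[Theorem 1.6]{AFH}}]\label{T:one}
  An operator $M$ having a ratio system with $\alpha(r)=1$ is not invertible.
\end{thm}

\begin{note}\label{N:statement}
  We refer to the arXiv version of \cite{AFH}, whose statement calls for three
  comments.
  \begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
  \item The quotient $m_g/m_f$ in \eqref{eq:R} is printed there upside down,
    though the example in \cite[\S8.1]{AFH} uses it as we do.
    Section~\ref{S:K4} shows that \eqref{eq:R} is the form needed.
  \item That $H$ has a cycle is used there in the proof but not stated.
    Section~\ref{S:edge} shows that \eqref{eq:root} cannot be omitted for
    trees.
  \item Edges with $m_e=0$ are allowed there, and are then deleted from $H$.
    After this deletion $M$ is an orthogonal sum of copies of finitely many
    operators of our kind, one for each component. Theorem~\ref{T:main}
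    applies to each of them, so this case is covered too.
  \end{enumerate}
\end{note}

Section~\ref{S:prelim} introduces the shift $S$. Section~\ref{S:kernels}
obtains a ratio system from an invertible $M$. Section~\ref{S:square} proves
the factorization and completes the proofs of Theorems~\ref{T:main}
and~\ref{T:one}. Examples and remarks are in Sections~\ref{S:examples}
and~\ref{S:remarks}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\phi,\psi\in\ell^2(V(T))$ we write $\phi^\tp\psi=\sum_x\phi(x)\psi(x)$,
with no conjugation, and $X^\tp$ denotes the transpose of an operator $X$. The
transpose of an invertible operator is invertible, and $M^\tp=M$ gives
$G(x,y)=G(y,x)$.

We root $T$ in two ways. In $T$ \emph{rooted at a vertex} $o$, the parent $x'$
of $x\ne o$ is its neighbour closer to $o$. To root $T$ \emph{at an end}, fix
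an infinite path $x_0,x_1,\dots$, let $x_i'=x_{i+1}$, and let the parent of
any other vertex be its neighbour closer to the path. In this case there is no
root vertex. In both cases, the neighbours of $x$ other than $x'$ are its
children.

Fix a rooting and a ratio system $r$. For a vertex $x$ with a parent, put
\[
e_x=(x',x),\qquad r_x=r_{e_x},\qquad m_x=m_{e_x}.
\]
For a root $o$ put $r_o=m_o=0$, and read any term involving $o'$ as zero. Call
$\{y',y\}$ a \emph{pair} if $r_y=\infty$. In that case $r_{y'}=0$, by (c) or
by our convention.

\begin{claim}\label{C:pairs}
  The pairs are disjoint. A vertex $x$ other than the root lies in a pair if
  and only if $r_x\in\{0,\infty\}$.
\end{claim}

\begin{proof}
  Suppose that distinct edges $f,g$ with the same tail both have infinite
  ratio. By (c), $f^{-1}\to g$ gives $r_{f^{-1}}=0$, while $g^{-1}\to f$ gives
  $r_{f^{-1}}\ne0$. So no vertex is the parent in two pairs. Nor can it be the
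  parent in one and the child in another, since its ratio cannot be both $0$
  and $\infty$. The second statement now follows from (b).
\end{proof}

Define the \emph{shift} $S$ on $\ell^2(V(T))$ by
\begin{equation}\label{eq:S}
  (S\phi)(y)=\begin{cases}
    r_y\,\phi(y') & \text{if $r_y\ne\infty$,}\\
    -(m_{y'}/m_y)\,\phi(y'') & \text{if $r_y=\infty$.}
  \end{cases}
\end{equation}
It is bounded, since degrees are bounded and its entries take finitely many
values. Note that $S\phi$ always vanishes at the root, if there is one. For
$h\colon E(H)\to[0,\infty)$, and $\phi\in\ell^2$ vanishing at the root, put
\[
N_h(\phi)=\sum_x h(e_x)\,|\phi(x)|^2 .
\]
Thus $N_\one(\phi)=\|\phi\|^2$ for the constant function $\one$.

\begin{lemma}\label{L:shift}
  We have $N_h(S\phi)=N_{Rh}(\phi)$. Consequently the spectral radius of $S$
  is at most $\sqrt{\alpha(r)}$.
\end{lemma}

\begin{proof}
  Each value of $S\phi$ is a multiple of a single value of $\phi$. Hence the
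  coefficient of $|\phi(x)|^2$ in $N_h(S\phi)$ is
  \[
  \sum_{y'=x,\ r_y\ne\infty}|r_y|^2\,h(e_y)
  +\sum_{y''=x,\ r_y=\infty}|m_{y'}/m_y|^2\,h(e_y),
  \]
  which is $(Rh)(e_x)$ by \eqref{eq:R}. Iterating, for every $\phi\in\ell^2$,
  \[
  \|S^{n+1}\phi\|^2=N_{R^n\one}(S\phi)
  \le\max_e\,(R^n\one)(e)\cdot\|S\phi\|^2 .
  \]
  The maximum is the $\ell^\infty$ operator norm of $R^n$, so taking $n$th
  roots gives the bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The relative kernels and their ratios}\label{S:kernels}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we assume that $M$ is invertible, and find a ratio system with
$\alpha(r)<1$.

For $e=(u,v)\in E(T)$, let $V_e$ be the set of vertices closer to $v$ than to
$u$. The \emph{relative kernel} $K_e$ is the space of square summable
functions $\phi$ on $V_e\cup\{u\}$ with $(M\phi)(x)=0$ for all $x\in V_e$. Let
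$\hat\phi$ be the function equal to $\phi$ on $V_e$ and to zero on the rest of
$T$. Then
\begin{equation}\label{eq:cut}
  M\hat\phi=m_e\bigl(\phi(v)\,\delta_u-\phi(u)\,\delta_v\bigr).
\end{equation}

\begin{lemma}\label{L:line}
  The space $K_e$ is one-dimensional, and is spanned by the restriction
  $\phi_e$ of $G(w,\cdot)$ for some $w\notin V_e$. Moreover, $\phi_e(u)$ and
  $\phi_e(v)$ are not both zero.
\end{lemma}

\begin{proof}
  By \eqref{eq:cut} and the injectivity of $M$, the map
  $\phi\mapsto(\phi(u),\phi(v))$ is injective on $K_e$. For $\phi,\psi\in K_e$,
  \eqref{eq:cut} also gives $\hat\psi^\tp M\hat\phi=-m_e\phi(u)\psi(v)$. The
  left side is symmetric in $\phi$ and $\psi$, so
  $\phi(u)\psi(v)=\psi(u)\phi(v)$. Hence $\dim K_e\le1$.

  For every $w\notin V_e$, the restriction of $G(w,\cdot)$ lies in $K_e$.
  Choose $x$ with $G(u,x)\ne0$. The restriction is nonzero for $w=u$ if
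  $x\in V_e$, and for $w=x$ otherwise, since $G(x,u)=G(u,x)$.
\end{proof}

Define $r_e=\phi_e(v)/\phi_e(u)$. This depends only on the type of $e$, since
two edges of the same type are related by a deck transformation, which
commutes with $M$. If $f=(x,y)$ has $x\in V_e$ and points away from $u$, then
$\phi_e$ restricts to an element of $K_f$, that is, to a multiple of $\phi_f$.
Therefore
\begin{equation}\label{eq:step}
  \phi_e(y)=r_f\,\phi_e(x)\ \text{ if $r_f\ne\infty$},\qquad
  \phi_e(x)=0\ \text{ if $r_f=\infty$}.
\end{equation}

\begin{claim}
  The function $r$ is a ratio system.
\end{claim}

\begin{proof}
  Let $e=(u,v)$. If $r_e\ne0$, then $\phi_e(v)\ne0$. Dividing
  $(M\phi_e)(v)=0$ by $\phi_e(v)$ and using \eqref{eq:step} gives (a).

  If $r_e=0$, then $\phi_e(v)=0\ne\phi_e(u)$. The same equation shows that
  $\phi_e(y)\ne0$ for some neighbour $y\ne u$ of $v$. By \eqref{eq:step},
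  $r_{vy}=\infty$, which is (b).

  For (c), let $e\to f=(v,y)$ with $r_f=\infty$. Then $\phi_e(v)=0$ by
  \eqref{eq:step}, so $r_e=0$. If we had $r_{f^{-1}}=0$, then $\phi_f$ and
  $\phi_{f^{-1}}$ would both vanish at $v$, and could be scaled to equal $1$
  at $y$. By \eqref{eq:cut}, $\hat\phi_f+\hat\phi_{f^{-1}}$ would be a nonzero
  element of $\ker M$, which is impossible.
\end{proof}

\begin{claim}
  We have $\alpha(r)<1$.
\end{claim}

\begin{proof}
  Take $e=(u,v)$ with $r_e\ne0$, root $T$ at $u$, and let $\phi=\hat\phi_e$,
  scaled so that $\phi(v)=1$. We first check that
  \begin{equation}\label{eq:fixed}
    \phi=\delta_v+S\phi .
  \end{equation}
  Since $S\phi$ is supported on $V_e\setminus\{v\}$, only vertices $y$ in this
  set need attention. If $r_y\ne\infty$, then \eqref{eq:fixed} at $y$ is
  \eqref{eq:step}. Suppose that $r_y=\infty$, and let $x=y'$. Then
  $\phi(x)=0$, so $x\ne v$. The other children of $x$ have finite ratios by
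  Claim~\ref{C:pairs}, so $\phi$ vanishes on them too. The equation
  $(M\phi)(x)=0$ thus reads $m_x\phi(x')+m_y\phi(y)=0$, which is
  \eqref{eq:fixed} at $y$.

  The two terms on the right of \eqref{eq:fixed} have disjoint supports, so
  Lemma~\ref{L:shift} gives $N_h(\phi)=h(e)+N_{Rh}(\phi)$. Summing this over
  $h=\one,R\one,R^2\one,\dots$ yields
  \[
  \sum_{n\ge0}(R^n\one)(e)\le\|\phi\|^2<\infty .
  \]
  So $(R^n\one)(e)\to0$ whenever $r_e\ne0$. The columns of $R$ with $r_e=0$
  vanish, so $R^{n+1}\one\to0$. As $R$ is nonnegative, $R^n\to0$, and
  $\alpha(r)<1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completing the square}\label{S:square}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Now let $r$ be any ratio system for $M$, and root $T$ at a vertex or at an
end. Put
\begin{equation}\label{eq:d}
  d_x=m_{xx}+\sum_{y'=x,\ r_y\ne\infty}m_yr_y .
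\end{equation}
Condition (a) says that $d_x=-m_x/r_x$ whenever $r_x\ne0$. In particular,
$d_x=0$ if $r_x=\infty$. Let $D$ be the block diagonal operator with blocks
\[
\bigl(d_x\bigr)\ \text{ at each unpaired vertex $x$},\qquad
\begin{pmatrix}d_x&m_y\\ m_y&0\end{pmatrix}
\ \text{ at each pair $\{x,y\}$, $x=y'$}.
\]
Only finitely many distinct matrices occur as blocks. By Claim~\ref{C:pairs},
an unpaired vertex other than the root has $d_x=-m_x/r_x\ne0$, and the block
of a pair has determinant $-m_y^2\ne0$. So every block is invertible, except
possibly that of an unpaired root.

\begin{thm}\label{T:factor}
  We have $M=(I-S)^\tp D\,(I-S)$. If $T$ is rooted at an end, then $D$ is
  invertible.
\end{thm}

\begin{proof}
  The second statement was just shown. Both sides of the identity are bounded
  and symmetric, so it suffices to compare their quadratic forms on a finitely
  supported $\phi$. Let $\psi=(I-S)\phi$, and compute $\psi^\tp D\psi$ block
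  by block. An unpaired vertex $x$ contributes
  \[
  d_x\bigl(\phi(x)-r_x\phi(x')\bigr)^2
  =d_x\phi(x)^2+2m_x\phi(x)\phi(x')-m_xr_x\phi(x')^2 .
  \]
  For a pair $\{x,y\}$ with $x=y'$ we have $\psi(x)=\phi(x)$ and
  $\psi(y)=\phi(y)+(m_x/m_y)\phi(x')$, so its contribution is
  \[
  d_x\psi(x)^2+2m_y\psi(x)\psi(y)
  =d_x\phi(x)^2+2m_x\phi(x)\phi(x')+2m_y\phi(y)\phi(y').
  \]
  In a pair $d_y=0$ and $r_x=0$, so the total is
  \[
  \sum_x d_x\phi(x)^2-\sum_{y:\,r_y\ne\infty}m_yr_y\phi(y')^2
  +2\sum_x m_x\phi(x)\phi(x').
  \]
  By \eqref{eq:d}, the first two sums combine to $\sum_x m_{xx}\phi(x)^2$, and
  the total is $\phi^\tp M\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  By Section~\ref{S:kernels}, an invertible $M$ has a ratio system with
  $\alpha(r)<1$. Let $r$ now be any ratio system with $\alpha(r)<1$. By
  Lemma~\ref{L:shift}, $I-S$ is invertible for every rooting.

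  If $H$ has a cycle, then $T$ is infinite and can be rooted at an end. All
  three factors in Theorem~\ref{T:factor} are then invertible, and hence so is
  $M$. If $H$ is a tree, root $T$ at $o$. Then $M$ is invertible if and only
  if $D$ is, that is, if and only if $o$ is paired or $d_o\ne0$. This is
  condition \eqref{eq:root}.

  To prove \eqref{eq:green}, root $T$ at $w$, so that $u=v'$ and $r_v=r_e$.
  Let $\phi=G(w,\cdot)$ and $\psi=(I-S)\phi$. Row $w$ of $S$ is zero, so
  \[
  (I-S)^\tp D\psi=M\phi=\delta_w=(I-S)^\tp\delta_w,
  \]
  and therefore $D\psi=\delta_w$. If $r_v\ne\infty$, then the block containing
  $v$ is invertible and does not contain $w$. Hence $\psi(v)=0$, that is,
  $\phi(v)=r_e\phi(u)$. If $r_v=\infty$, then row $v$ of $D\psi=\delta_w$
  gives $0=m_v\psi(u)=m_v\phi(u)$. In both cases \eqref{eq:green} holds unless
  $\phi(u)=\phi(v)=0$. By Lemma~\ref{L:line}, each edge has a $w$ for which
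  this exception does not occur, so $r$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
  The spectral radius of a nonnegative matrix is an eigenvalue with a
  nonnegative eigenvector. So there are $h$ and $e=(u,v)$ with $Rh=h$,
  $0\le h\le1$ and $h(e)=1$. Root $T$ at $u$. For $0<t<1$,
  Lemma~\ref{L:shift} allows us to define $\phi=\sum_{n\ge0}t^nS^n\delta_v$.
  Then $\phi=\delta_v+tS\phi$ with disjoint supports, so
  $N_h(\phi)=1+t^2N_h(\phi)$ and $\|\phi\|^2\ge(1-t^2)^{-1}$. Since
  $(I-S)\phi=\delta_v-(1-t)S\phi$, we have $\|(I-S)\phi\|/\|\phi\|\to0$ as
  $t\to1$. By Theorem~\ref{T:factor}, $\|M\phi\|/\|\phi\|\to0$ as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{S:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first example shows the factorization in its simplest form. The other two
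support Note~\ref{N:statement}.

\subsection{Example 1: The non-backtracking spectrum}

Let $H$ contain a cycle, let $A$ be the adjacency operator of $T$, and let $Q$
be multiplication by $\deg(x)-1$. The operator that governs the
non-backtracking spectrum in \cite{AFH} is $Q_\lam=Q-\lam A+\lam^2I$. For
$\lam\ne0$ it has the constant ratio system $r=1/\lam$. Root $T$ at an end,
and put $(P\phi)(x)=\phi(x')$. Then $S=P/\lam$ and $D=\lam^2I$, and
Theorem~\ref{T:factor} reads
\[
Q_\lam=(\lam I-P)^\tp(\lam I-P).
\]
This can be seen directly from $P+P^\tp=A$ and $P^\tp P=Q$. Here
$\alpha(r)=\mathrm{gr}/|\lam|^2$, where $\mathrm{gr}$ is the spectral radius
of the non-backtracking matrix of $H$. So $Q_\lam$ is invertible for
$|\lam|>\sqrt{\mathrm{gr}}$, and is not invertible for
$|\lam|=\sqrt{\mathrm{gr}}$, as was found in \cite[\S6]{AFH}.

\subsection{Example 2: Weighted $K_4$}\label{S:K4}

Following \cite{FS} and \cite[\S8.1]{AFH}, give the three perfect matchings of
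$K_4$ positive weights $p_1,p_2,p_3$, and take the diagonal to be zero.
Setting $r=\infty$ on matching $i$ and $r=0$ on matchings $j,k$ gives a ratio
system with $\alpha(r)=(p_j^2+p_k^2)/p_i^2$.

Take the weights $3,4,5$. With $p_i=5$ we get $\alpha(r)=1$, so $M$ is not
invertible. If the quotient in \eqref{eq:R} were inverted, the system with
$p_i=3$ would have decay rate $9/16+9/25<1$, and the criterion would fail.

\subsection{Example 3: A single edge}\label{S:edge}

Let $H=T$ be one edge, and let $M$ be the $2\times2$ matrix of ones. Then
$r=-1$ is a ratio system with $\alpha(r)=0$, but $M$ is singular. The singular
factor is the block of $D$ at the root, which is what \eqref{eq:root} tests.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks and Further Questions}\label{S:remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It is asked in \cite[\S5]{AFH} whether a relative kernel of an invertible
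operator can be two-dimensional. Lemma~\ref{L:line} shows that it cannot, and
its proof makes no use of periodicity.

The graph $H$ enters our proofs only through the finiteness of the set of
types and the symmetry between edges of the same type. The proofs therefore
apply equally to an infinite, locally finite tree with a group of
automorphisms that preserves $M$ and has finitely many orbits. Types become
orbits, and $R_{a,b}$ is the sum of the entries \eqref{eq:R}, computed in $T$,
over all $f\in b$ for one fixed $e\in a$. This is the setting used in
\cite[\S9]{AFH} for self-loops, multiple edges and pregraphs.

With infinitely many types the factorization remains an identity of matrices,
but ratios may approach $0$ or $\infty$, and the factors need not be bounded.
It would be interesting to know whether pairing vertices also at very small
pivots leads to an invertibility criterion in that generality.

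\end{document}
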